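# Favoritism and Side Payments in Auctions with Simultaneous Entry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sale of one item to buyers who privately know both their value and their cost of taking part. Gonczarowski, Immorlica, Li and Lucier (2024) asked whether a direct mechanism with simultaneous entry, judged by its worst equilibrium, can approximate the best sequential mechanism, and whether a nearly optimal one can be computed.

We answer both questions. With $n$ buyers, the worst-case revenue ratio is exactly $n$. If entry costs are at most a share $\kappa$ of values, it is $2/(1-\kappa)$, up to an additive 1. The guarantees are met by auctions that rank the buyers in advance. The loss is entirely due to the duplication of costs: with side payments, the best simultaneous revenue can be approached in *every* equilibrium. For types in $[0,1]^2$ and any fixed $\varepsilon>0$, a mechanism within $\varepsilon$ of this revenue can be computed in polynomial time.

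**JEL Classification:** C72, D44, D82

## 1 Introduction

Preparing a bid for a company or a concession is expensive, and the expense is lost whether or not the bid wins. A seller who approaches buyers one at a time can warn them off once the item is gone. Many sellers, however, must publish one set of rules and collect sealed bids by one deadline. This has two drawbacks. Several buyers may sink their costs for a single item. Also, since a buyer wants to enter when the others stay out, the entry game can have many equilibria.

Gonczarowski, Immorlica, Li and Lucier (2024), henceforth GILL, study revenue maximization when both values and entry costs are private. They compute a *sequential* mechanism that earns half of the optimal revenue, less an additive error. Their Section 7 poses two questions about direct mechanisms with *simultaneous* entry, evaluated at the worst Bayes–Nash equilibrium. Can such a mechanism approximate the best sequential one? Can an approximately optimal one be computed in polynomial time?

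Our goal is to answer these questions. Our ranking of buyers draws on an idea of Andreyanov, Krasikov and Suzdaltsev (2024), developed for procurement. When costs are sunk before the competition, the designer may gain from favoring some of the identical agents. We use favoritism to limit duplication, and side payments to remove unwanted equilibria.

We begin with the first question in Section 3. In general the answer is negative, see Proposition 1. It becomes positive when entry costs are bounded away from values. A *ladder auction*, which serves buyers in a preannounced order, has a unique equilibrium outcome and meets nearly sharp guarantees, see Theorem 1.

In Section 4 we show that multiplicity of equilibria costs the seller nothing, see Theorem 2. The mechanism pairs each bid with a bid of another buyer. One side of the pair faces a kickback and the other a bonus, so that any sizeable departure from the intended entry pattern defeats itself.

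Finally, in Section 5 we answer the second question with an approximation scheme, see Theorem 3. Its error is additive, as in the single-buyer scheme of GILL.

### 1.1 Related literature

Auctions in which informed buyers pay to enter go back to Samuelson (1985). With a publicly known cost, Tan and Yilankaya (2006) study multiplicity in the second-price auction, and Celik and Yilankaya (2009) find the optimal auction when the seller selects the equilibrium. GILL is the closest work. We know of no earlier guarantee that holds in all equilibria of simultaneous entry with private costs.

Andreyanov et al. (2024) have one-dimensional types and a designer-selected equilibrium. Their auctions also feature side payments, and we borrow their terms *bonus* and *kickback*. Ranking agents to obtain uniqueness appears in Segal (2003) and Winter (2004). Ollár and Penta (2017) obtain full implementation through belief-based transfers that weaken strategic externalities. Our transfers make them strong and opposite in sign. Using spare messages to remove equilibria is due to Mookherjee and Reichelstein (1990).

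Several tools are standard. The ladder combines the ex-ante relaxation (Alaei, 2014) with the threshold argument of Samuel-Cahn (1984). Clearing prices come from Shapley and Shubik (1971). Giving up a small share of revenue to absorb perturbations resembles the discounting argument of Rubinstein and Weinberg (2015). Proposition 5 is a variant of the one-dimensional feasibility tests of Cai, Daskalakis and Weinberg (2012) and Andreyanov, Krasikov and Suzdaltsev (2026).

### 1.2 Organization of the paper

Section 2 describes the model. Section 3 compares simultaneous and sequential mechanisms. Section 4 characterizes the best simultaneous revenue, Section 5 computes it, and Section 6 concludes. Appendices A, B and C contain the proofs for Sections 3, 4 and 5.

## 2 Setup

A seller has one item and faces $n$ risk-neutral buyers. A buyer's type $(v,c)\in[0,1]^2$ consists of her value and her entry cost, which may be correlated. Types are independent across buyers, and their distributions have finite support and may differ. For computation, the input lists the types and their probabilities as rational numbers.

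A buyer who opts out receives nothing, pays nothing and has payoff zero. A buyer who enters, wins with probability $x$ and pays $p\in\mathbb R$ in expectation has payoff $vx-p-c$.

A **simultaneous mechanism** has the following timing:

1. The seller announces the rules.
2. Each buyer learns her type.
3. Each buyer opts out or sends a message, without observing the others.
4. The seller assigns the item and the payments, possibly at random.

The mechanism is **direct** if messages are values in $[0,1]$ and there is a Bayes–Nash equilibrium (BNE) in which entrants report truthfully. We compare three suprema of expected revenue.

- $\mathrm{ROB}$ is taken over direct simultaneous mechanisms, each evaluated at its worst BNE, truthful or not.
- $\mathrm{SIM}$ is taken over all simultaneous mechanisms and all their BNE.
- $\mathrm{SEQ}$ is the benchmark of GILL. The seller approaches the buyers in an adaptive order and sends each a history-dependent message before she decides on entry. The outcome is chosen at the end.

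Clearly, $\mathrm{ROB}\le\mathrm{SIM}\le\mathrm{SEQ}\le1$.

### 2.1 Problem relaxations

A **menu** is a finite list of options $(x_a,p_a)$, each a promised winning probability and a price. Given a best response to a menu, possibly mixed, let $X$ and $P$ be the chosen promise and price. Both are zero if the buyer opts out. Define

$$\pi_i(\lambda):=\sup\ \mathbb E[P-\lambda X],\qquad \Pi(\lambda):=\sum_i\pi_i(\lambda),$$

where the supremum is over menus and best responses of buyer $i$.

In any equilibrium, what a buyer hears before her entry decision is independent of her type. Conditional on it, she best responds to the menu of interim outcomes obtained by her entering types. Since the item is sold at most once,

$$\mathrm{SEQ}\le\lambda+\Pi(\lambda)\qquad\text{for all }\lambda\ge0.\tag{1}$$

## 3 Suboptimality of simultaneous mechanisms

### 3.1 Duplication of costs

Suppose that each buyer has type $(1,\kappa)$ with a small probability, and type $(0,0)$ otherwise. A sequential seller offers the price $1-\kappa$ until somebody accepts. A simultaneous seller must invite many buyers to be confident of a sale, and then each superfluous entrant destroys $\kappa$.

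**Proposition 1.** *(i) For every $n$, there are instances with $\mathrm{SEQ}/\mathrm{SIM}$ arbitrarily close to $n$.*

*(ii) For every $\kappa\in(0,1)$, there is a sequence of instances with $c\le\kappa v$ for all types, along which*
$$\mathrm{SEQ}\to1-\kappa,\qquad \limsup\mathrm{SIM}\le\frac{(1-\kappa)^2}{1+\kappa}.$$

### 3.2 Ladder auctions

In a **ladder auction**, all buyers act simultaneously, but the seller processes their reports in a fixed order. A report selects a lottery and a payment from the buyer's own list. If the item is still unassigned when her turn comes, she pays and the lottery is run. Otherwise she pays nothing. The list assigns to each reported value its preferred entry, so truthful reporting is dominant for an entrant.

Let $\alpha$ be the probability that the item reaches a given buyer. No promise to her can exceed $\alpha$, so her best single-buyer menu must be compressed. Fix a shadow price $\lambda\in(0,1]$ and a floor $\kappa\in[0,1)$. We exclude the buyer if $\alpha\le\kappa$. Otherwise, we set $\theta=(\alpha-\kappa)/(1-\kappa)$ and replace each option $(x,p)$ by

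$$(x',p')=\big(\alpha x,\ p-(1-\alpha)x\big)\tag{2a}$$

or by

$$(x',p')=\big(\theta x+(1-\theta)\min\{x,\kappa\},\ \theta p\big).\tag{2b}$$

Under the respective conditions below, both changes retain every customer and move her weakly up the menu.

**Proposition 2.** *Suppose that either (a) $\kappa=1-\lambda$, or (b) $c\le\kappa v$ for all types. For every $\delta>0$, there is a ladder auction with a unique equilibrium outcome and revenue at least*
$$\min\Big\{\Pi(\lambda),\ \frac{\lambda(1-\kappa)}2\Big\}-\delta.$$
*It can be computed in time polynomial in the input and $1/\delta$.*

Balancing the two terms against (1) gives our first main result.

**Theorem 1.** *In every instance,*
$$\mathrm{ROB}\ge\frac{\mathrm{SEQ}}n\qquad\text{and}\qquad \mathrm{ROB}\ge1+\mathrm{SEQ}-\sqrt{1+2\,\mathrm{SEQ}}.$$
*If $c\le\kappa v$ for all types, where $\kappa<1$, then also*
$$\mathrm{ROB}\ge\frac{1-\kappa}{3-\kappa}\,\mathrm{SEQ}.$$
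*A ladder auction within $\delta$ of these guarantees can be computed in time polynomial in the input and $1/\delta$.*

Proposition 1 shows that little is lost in any of the three bounds.

- With $n$ buyers, the supremum of $\mathrm{SEQ}/\mathrm{ROB}$ is exactly $n$.
- With $c\le\kappa v$, this supremum lies between $\frac2{1-\kappa}-1$ and $\frac2{1-\kappa}+1$.
- Among instances with $\mathrm{SEQ}$ close to a small number $r$, the worst value of $\mathrm{ROB}$ is $r^2/2+O(r^3)$.

## 4 Optimal simultaneous mechanisms

Ladders give nearly sharp worst-case guarantees, but they need not be optimal in a given instance. We now find the optimal revenue, first by bounding it and then by implementing the bound.

### 4.1 Optimal outcomes

We describe a buyer's treatment by quantities and let prices adjust. A **supply** $\mu$ is a finite list of promises $x_a\in[0,1]$ with masses $q_a>0$ that sum to at most one. Write

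$$T_\mu(x):=\sum_{a:\,x_a\ge x}q_a,\qquad A_\mu(Q):=\int_0^1\min\{Q,T_\mu(x)\}\,dx,\qquad e(\mu):=\sum_aq_ax_a.$$

Thus $A_\mu(Q)$ is the total promise contained in the top $Q$ units of mass, and $e(\mu)=A_\mu(1)$. The supply $t\mu$ has all masses multiplied by $t$. We write $\nu\preceq\mu$ if $T_\nu\le T_\mu$ on $(0,1]$.

Suppose that the buyers independently choose their options with probabilities $q_a$. A profile of supplies is **feasible** if some allocation rule lets each option $a$ win with conditional probability exactly $x_a$. By Border's theorem (Border, 2007; Mierendorff, 2011), this holds if and only if

$$\sum_iA_{\mu_i}(Q_i)+\prod_i(1-Q_i)\le1\qquad\text{for all }Q\in[0,1]^n.\tag{3}$$

The theorem is usually stated for sets of whole options. The two forms agree because the left side is affine in each $Q_i$ between breakpoints. When (3) holds, an allocation rule can be computed in polynomial time (Alaei et al., 2012; Cai et al., 2012). Feasibility is preserved when supplies are lowered in the order $\preceq$, and it implies $\sum_ie(\mu_i)\le1$.

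Let $W_i(\mu)$ be the largest expected surplus from assigning buyer $i$'s types to options, where an assignment to $a$ yields $vx_a-c$ and option $a$ is used with probability at most $q_a$. Linear programming duality gives

$$W_i(\mu)=\min_{p\ge0}\ \{U(p)+p\cdot q\},\qquad U(p):=\mathbb E\max\Big\{0,\ \max_a\,(vx_a-p_a-c)\Big\}.\tag{4}$$

We call the minimizers **clearing prices**. At such prices, an optimal assignment is a best response, and every option with a positive price is sold out. Let $R_i(\mu)$ be the largest value of $p\cdot q$ over clearing prices. It can be computed by linear programming, and $0\le R_i(\mu)\le e(\mu)$.

**Proposition 3.** *In every BNE of every simultaneous mechanism, revenue is at most $\sum_iR_i(\mu_i)$ for some feasible profile of supplies.*

### 4.2 Implementation

Posting the clearing prices is not enough. The promises are kept only if the other buyers enter as intended, and the intended behavior may require indifferent types to mix in particular proportions.

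We therefore set target masses $\hat q_a$ slightly below $q_a$, with base prices $\hat p_a$ that support them. After duplicating options, we pair every option $a$ with an option $a^*$ of another buyer. The two get opposite signs, $\sigma_a=-\sigma_{a^*}\in\{-1,1\}$. Whether or not she wins, a buyer who chooses $a$ pays

$$\hat p_a+\sigma_aK\big(\mathbb I[a^*\text{ is chosen}]-\hat q_{a^*}\big).\tag{5}$$

When the partner option is chosen, a positive option owes a **kickback** $K$ and a negative option earns a **bonus** $K$. At the target masses, the second term of (5) has mean zero.

Suppose that $a$ is positive and $a^*$ is oversubscribed. Then $a$ becomes expensive and loses customers. This makes $a^*$ expensive, which works against its being oversubscribed. For large $K$, all masses are forced close to their targets. Since the targets are scarce, revenue per unit cannot fall by much.

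**Proposition 4.** *For every feasible profile of supplies and every $\delta\in(0,1)$, there is a direct simultaneous mechanism with revenue at least $\sum_iR_i(\mu_i)-\delta$ in every BNE. Given rational supplies, it can be computed in polynomial time.*

Propositions 3 and 4 together give our second main result.

**Theorem 2.** *In every instance,*
$$\mathrm{ROB}=\mathrm{SIM}=\sup\Big\{\sum_iR_i(\mu_i):\ (\mu_1,\dots,\mu_n)\text{ is feasible}\Big\}.$$

### 4.3 Discussion of the mechanisms

**Side payments.** The stake $K$ is large, so Theorem 2 relies on risk neutrality and on unrestricted payments, both of which are part of the model of GILL. Ladder auctions need no such stakes.

**Dominant strategies.** In the mechanism (5), truthful reporting is an equilibrium but need not be dominant. Theorem 1 and its sharpness remain valid if dominance is required of entrants' reports. We do not claim this for Theorems 2 and 3.

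## 5 Computation

Condition (3) couples the buyers through a product. A Legendre transform turns it into a family of budget constraints. For $s\ge0$, define the **load** of a supply as

$$\psi_\mu(s):=\sup_{0\le Q<1}\ \{A_\mu(Q)+s\ln(1-Q)\}.$$

For $s\in[0,1]$, define the **budget** $b(s):=1-s+s\ln s$, with $b(0)=1$.

**Proposition 5.** *A profile is feasible if and only if $\sum_i\psi_{\mu_i}(s)\le b(s)$ for all $s\in[0,1]$.*

After shading all promises slightly, it suffices to check a number of budgets that does not depend on $n$. Moreover, polynomially many supplies approximate all others. What remains is a knapsack problem of fixed dimension.

**Theorem 3.** *For every $\varepsilon\in(0,1]$, one can compute a direct simultaneous mechanism with revenue at least $\mathrm{SIM}-\varepsilon=\mathrm{ROB}-\varepsilon$ in every BNE. The running time is $(n/\varepsilon)^{O(\varepsilon^{-2}\log(2/\varepsilon))}$ times a polynomial in the input length.*

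## 6 Conclusion

Of the two drawbacks of simultaneous entry, only the duplication of costs reduces the attainable revenue. It can be severe when entry costs are close to values. Otherwise, ranking the buyers in advance recovers a constant share of the sequential optimum. Side payments then allow the seller to approach the best simultaneous revenue without selecting an equilibrium. We leave open whether Theorem 3 can be made multiplicative or fully polynomial.

# Appendix

## A Proofs for Section 3

**Proof of Proposition 1.** Let each buyer have type $(1,\kappa)$ with probability $q$, and type $(0,0)$ otherwise. Revenue never exceeds expected surplus, which is at most $1-\kappa$. Posting the price $1-\kappa$ sequentially therefore shows that

$$(1-\kappa)\big(1-(1-q)^n\big)\le\mathrm{SEQ}\le1-\kappa.$$

In a simultaneous mechanism, let $Q_i\le q$ be the probability that buyer $i$ has the high type and enters. These events are independent, so surplus is at most $1-\prod_i(1-Q_i)-\kappa\sum_iQ_i$. This expression is affine in each $Q_i$, so it is maximized at a vertex of $[0,q]^n$. Hence

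$$\mathrm{SIM}\le\max_{k\in\{0,1,\dots\}}\ \{1-(1-q)^k-\kappa kq\}.\tag{6}$$

For (i), take $\kappa=1-q$. The increments in (6) are $q(1-q)^{k-1}-\kappa q$, which are nonpositive for $k\ge2$. Thus $\mathrm{SIM}\le q^2$, and $\mathrm{SEQ}/\mathrm{SIM}\ge(1-(1-q)^n)/q$. This tends to $n$ as $q\to0$. The ratio never exceeds $n$, by Theorem 1.

For (ii), let $q\to0$ and $nq\to\infty$. Put $t=-k\ln(1-q)$ and $\kappa_q=\kappa q/(-\ln(1-q))$, so that $\kappa_q\to\kappa$. The right side of (6) is at most

$$\sup_{t\ge0}\{1-e^{-t}-\kappa_qt\}=1-\kappa_q+\kappa_q\ln\kappa_q.$$

The claim follows from the inequality $\ln\kappa\le-2(1-\kappa)/(1+\kappa)$. ∎

**Lemma 1.** *Fix $\lambda\in[0,1]$ and $\delta>0$. In time polynomial in the input and $1/\delta$, one can compute a menu for buyer $i$ and a best response with $\mathbb E[P-\lambda X]\ge\pi_i(\lambda)-\delta$, such that $0<x_1<\dots<x_m$ and the margins $w_k:=p_k-\lambda x_k$ satisfy $0\le w_1\le\dots\le w_m$.*

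*Proof.* Deleting the options with negative margins does not lower the expected margin. Customers of the other options can keep their choices, and everybody else now yields at least zero. So we may restrict attention to nonnegative margins.

Since $vx-p-c=(v-\lambda)x-w-c$, only types with $v>\lambda$ ever pay a positive margin. Hence $\pi_i(\lambda)$ is the optimal revenue from one buyer of type $((v-\lambda)^+,c)$, with margins as prices. Theorem 2 of GILL states that, for one buyer with types in $[0,1]^2$, a mechanism within $\delta$ of the optimal revenue can be computed in time polynomial in $1/\delta$. Take its menu, delete negative margins, and return to the original prices and types.

Next, delete unchosen options and chosen options with $x=0$, whose margin is zero. Chosen options with equal promises have equal prices, and we merge them. If a type with value $v$ chooses option $k$, then $vx_k\ge p_k\ge\lambda x_k$, so $v\ge\lambda$. She weakly prefers $k$ to $k+1$, so $p_{k+1}-p_k\ge\lambda(x_{k+1}-x_k)$. That is, $w_{k+1}\ge w_k$. ∎

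**Remark (breaking ties).** Call a best response *canonical* if the buyer takes the highest of her best options and enters when indifferent. Lower the price of the $k$-th lowest option by $k\xi$. Choose $\xi>0$ so that every discount is smaller than every nonzero payoff difference between two choices of a type. Then the canonical response becomes the unique best response. Such a $\xi$ can be found with polynomial bit length, and it makes the revenue loss as small as desired.

**Proof of Proposition 2.** Take the menus of Lemma 1 with error $\delta/(2n)$, and let $\tilde\pi_i\ge0$ be their expected margins. Put $\alpha_1=1$. If $\alpha_i\le\kappa$, exclude buyer $i$ and put $\alpha_{i+1}=\alpha_i$. Otherwise, transform her menu with $\alpha=\alpha_i$, using (2a) in case (a) and (2b) in case (b). Then put $\alpha_{i+1}=\alpha_i-\mathbb E X_i'$, where $X_i'$ is her promise under the canonical response.

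*Step 1: one buyer.* In both cases, $x'$ is strictly increasing in $x$, and $x'\le\min\{x,\alpha\}$.

In case (a), we have $\theta\lambda=\alpha-1+\lambda$, and so

$$vx'-p'=(vx-p)+(1-\alpha)(1-v)x,\qquad p'=w+\theta\lambda x.$$

In case (b),

$$vx'-p'=\theta(vx-p)+(1-\theta)v\min\{x,\kappa\},\qquad p'=\theta(w+\lambda x).$$

In each payoff formula, the last term is nondecreasing in $x$. Therefore a former customer still weakly prefers her old option to all lower ones. She also still gets at least $c$ from it. This is immediate in case (a). In case (b), it follows from $vx-p\ge c$, $vx\ge c$ and $\kappa v\ge c$.

Thus every former customer enters and chooses an option with a weakly higher margin $w$. New customers choose options with $w\ge0$. Every option satisfies $p'\ge\theta(w+\lambda x')$. Hence buyer $i$ pays, in expectation, at least

$$\theta_i\big(\tilde\pi_i+\lambda(\alpha_i-\alpha_{i+1})\big),\qquad\theta_i:=\frac{\alpha_i-\kappa}{1-\kappa}.$$

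*Step 2: summation.* Let $\theta_*=\max\{0,\theta_{n+1}\}$. All sums below run over the buyers who are not excluded. If $\theta_*>0$, nobody is excluded, so in every case $\sum\theta_i\tilde\pi_i\ge\theta_*(\Pi(\lambda)-\delta/2)$. Also,

$$\sum\theta_i(\alpha_i-\alpha_{i+1})\ge\int_{\max\{\kappa,\alpha_{n+1}\}}^1\frac{\alpha-\kappa}{1-\kappa}\,d\alpha=\frac{(1-\kappa)(1-\theta_*^2)}2.$$

Since $1-\theta_*^2\ge1-\theta_*$, revenue is at least a convex combination of $\Pi(\lambda)-\delta/2$ and $\lambda(1-\kappa)/2$.

*Step 3: the auction.* Apply the tie-breaking discounts, at a total cost of at most $\delta/2$, and continue to write $p'$ for the prices. A report selects the option that the reported value prefers. If the item reaches buyer $i$, she pays $p'/\alpha_i$ and receives it with probability $x'/\alpha_i$.

Whether the item reaches her does not depend on her report, so truthful reporting is dominant upon entry. Suppose that buyers $1,\dots,i-1$ respond canonically. Then the item reaches buyer $i$ with probability $\alpha_i$, and her canonical response is her unique best choice among the options and opting out. By induction, the equilibrium outcome is unique.

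Given the canonical choices, $\alpha_{i+1}$ is affine in $\alpha_i$ with coefficients of polynomial length. Hence all numbers have polynomial length. ∎

**Proof of Theorem 1.** By (1), $\mathrm{SEQ}\le\Pi(0)\le n\max_i\pi_i(0)$. A ladder with one buyer, using Lemma 1 with $\lambda=0$ and the tie-breaking discounts, gives the first bound. The others are trivial if $\mathrm{SEQ}=0$, so suppose that $\mathrm{SEQ}>0$.

For the second bound, take $\lambda=\sqrt{1+2\,\mathrm{SEQ}}-1$, so that $\lambda+\lambda^2/2=\mathrm{SEQ}$. By (1), $\Pi(\lambda)\ge\lambda^2/2$. Case (a) of Proposition 2 gives $\mathrm{ROB}\ge\lambda^2/2$, which is the stated expression.

For the third, take $\lambda=2\,\mathrm{SEQ}/(3-\kappa)$. By (1), $\Pi(\lambda)\ge\mathrm{SEQ}-\lambda=\lambda(1-\kappa)/2$, and case (b) applies.

The algorithm tries the one-buyer ladders and, with error $\delta/2$, all ladders whose $\lambda\in(0,1]$ is a multiple of $\delta/2$. It keeps the best. Since $\Pi$ is nonincreasing, rounding the ideal $\lambda$ down lowers either guarantee by at most $\delta/2$. ∎

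## B Proofs for Section 4

**Proof of Proposition 3.** Fix a BNE. For each buyer, list the interim outcomes $(x_a,p_a)$ of her entering types. Let $q_a$ be the probability that the corresponding type is drawn and enters. The equilibrium itself provides an allocation rule, so these supplies are feasible.

Fix a buyer and let $f(z):=U(z)+z\cdot q$ for real price vectors $z$. Her equilibrium behavior is a best response at $p$ and remains available at $z$. Therefore $U(z)\ge U(p)+(p-z)\cdot q$, so $p$ minimizes $f$ over all real vectors.

Let $\tilde p$ be a clearing price vector. The maximum of finitely many coordinates is a submodular function, and hence so is $f$. With $\vee$ and $\wedge$ denoting the coordinatewise maximum and minimum,

$$f(p\vee\tilde p)\le f(\tilde p)+f(p)-f(p\wedge\tilde p)\le f(\tilde p).$$

Thus $p\vee\tilde p\ge0$ is also a clearing price vector, and $R_i(\mu_i)\ge(p\vee\tilde p)\cdot q\ge p\cdot q$. ∎

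**Proof of Proposition 4.**

*Step 1: preparation.* For each buyer, take clearing prices $p$ attaining $R_i(\mu_i)$ and an optimal assignment. Discard unsold mass, which has price zero, and then discard options of mass zero. We obtain a menu with prices in $[0,1]$ and a best response with masses exactly $q$. Its revenue is $p\cdot q=R_i(\mu_i)$, and the profile remains feasible.

A buyer with no options is ignored: her report has no effect and she pays nothing. If at most one buyer remains, use the ladder with her menu and the tie-breaking discounts. Prices of chosen options are nonnegative and nondecreasing in the promise, so the canonical response yields at least $p\cdot q$.

Otherwise, arrange the remaining buyers in a cycle. Split options into identical copies, dividing their masses, until every buyer has the same even number $2L$ of options. Call half of them positive and half negative. Pair the positive options of each buyer with the negative options of the next buyer.

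Put $\eta=\delta/2$ and $\hat q=(1-\eta)q$. For each buyer, maximize surplus subject to using each option $a$ with probability *exactly* $\hat q_a$. Let $\hat p$ be optimal dual prices. By complementary slackness, the optimal assignment is a best response to $(x,\hat p)$. We call it the target response.

We will use the following observation twice. If every option and opting out are all chosen with positive probability in a best response, then all prices lie in $[-1,1]$. Indeed, some type has $vx_a-p_a-c\ge0$, and some type has $vx_a-p_a-c\le0$. In particular, $|\hat p_a|\le1$.

Take an allocation rule that delivers the promises $x_a$ at the masses $\hat q$, and charge the payments (5), with

$$m:=\min\{\eta,\ \min_a\hat q_a\},\qquad\zeta:=\min\Big\{\frac m2,\ \frac{\delta^2}{20n}\Big\},\qquad K:=\frac{8nL}{m\zeta}.$$

For now, let buyers choose options directly. The target responses form a BNE of this game.

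*Step 2: every equilibrium has nearly the target masses.* Consider any BNE, with masses $q'=\hat q+d$. Let $x'_a$ and $p'_a$ be the interim winning probability and price of option $a$. Then

$$p'_a=\hat p_a+\tau_a,\qquad\tau_a:=\sigma_aKd_{a^*}.$$

Paired options have opposite signs, so their terms cancel in

$$\sum_a\tau_ad_a=0,\tag{7}$$

where the sum runs over the options of all buyers.

Fix buyer $i$. Let $b$ be one of her options with the largest $|\tau_b|$. She could ignore her type and randomize with masses $\hat q_i$, except that the mass of $b$ is changed by $-m\operatorname{sign}(\tau_b)$. This is a valid strategy by the choice of $m$. Apart from $\tau$, all her payoffs lie in $[-2,2]$. Since the deviation is unprofitable,

$$\tau_i\cdot q'_i\le\tau_i\cdot\hat q_i-m\|\tau_i\|_\infty+4.$$

Summing over buyers and using (7) gives $\sum_i\|\tau_i\|_\infty\le4n/m$. Therefore

$$\|d\|_1=\frac{\|\tau\|_1}K\le\frac{2L}K\cdot\frac{4n}m=\zeta.$$

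This has two consequences. First, the joint law of any buyer's rivals' choices is within $\zeta$ of the target in total variation, so $|x'_a-x_a|\le\zeta$. Second, since $\zeta<m$, every option and opting out have positive probability, so $|p'_a|\le1$.

*Step 3: every equilibrium has nearly the intended revenue.* Fix a buyer and drop her index. The response with masses $q$ is optimal at $(x,p)$, and the response with masses $q'$ is optimal at $(x',p')$. Add the two inequalities stating that neither response gains from switching to the other. The entry costs cancel, and we get

$$(p'-p)\cdot(q-q')\ge-2\zeta.$$

Here $q-q'=\eta q-d$ and $\|p'-p\|_\infty\le2$. Hence $\eta\,(p'-p)\cdot q\ge-4\zeta$, and her expected payment satisfies

$$p'\cdot q'=(1-\eta)\,p'\cdot q+p'\cdot d\ge(1-\eta)\,p\cdot q-\frac{5\zeta}\eta.$$

Since $\sum_iR_i(\mu_i)\le1$, total revenue is at least

$$\sum_iR_i(\mu_i)-\eta-\frac{5n\zeta}\eta\ge\sum_iR_i(\mu_i)-\delta.$$

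*Step 4: a direct mechanism.* Map each value $v$ in a buyer's support to the lottery over options used by her target response, conditional on $v$ and on entry. If this value never enters, use one of its best options. Assign each individual option to a separate value outside the support, and map all other reports to any fixed option. The seller draws the options and runs the mechanism above.

Every report selects a lottery over options, and every pure option is available. Hence each BNE of the direct mechanism induces a BNE of the option game with the same revenue. The ranking of options does not depend on $c$, so entering with the target probabilities and reporting truthfully is a BNE.

The construction uses only linear programs, the allocation rule from Section 4.1, and numbers of polynomial length. ∎

## C Proofs for Section 5

**Proof of Proposition 5.** For $N\in(0,1]$,

$$N=\max_{0<s\le1}\ s\,(1-\ln s+\ln N),$$

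with the maximum attained at $s=N$. By continuity, it suffices to impose (3) for $Q\in[0,1)^n$. Substituting $N=\prod_i(1-Q_i)$, we see that (3) is equivalent to

$$\sum_i\big[A_{\mu_i}(Q_i)+s\ln(1-Q_i)\big]\le b(s)\qquad\text{for all }Q\in[0,1)^n,\ s\in(0,1].$$

Now take the supremum over each $Q_i$ separately. The constraint at $s=0$ is $\sum_ie(\mu_i)\le1$, which follows from (3). ∎

**Lemma 2.** *If $\nu\preceq\mu$ and $\eta\in(0,1)$, then*
$$R_i\big((1-\eta)\nu\big)\ge(1-\eta)\Big(R_i(\mu)-\frac{e(\mu)-e(\nu)}\eta\Big).$$

*Proof.* Pad both supplies to total mass one with zero promises. This leaves $W_i$ unchanged, because $c\ge0$. Match the units of the two supplies by quantile. An assignment for either supply is then an assignment for the other, and raising a promise by $\Delta$ raises its surplus by an amount in $[0,\Delta]$. With $t=1-\eta$, this gives

$$W_i(\nu)\ge W_i(\mu)-\big(e(\mu)-e(\nu)\big),\qquad W_i(t\nu)\le W_i(t\mu).$$

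In (4), use the prices attaining $R_i(\mu)$ as a candidate for $t\mu$, and the prices attaining $R_i(t\nu)$ as a candidate for $\nu$. We obtain

$$W_i(t\mu)\le W_i(\mu)-\eta R_i(\mu),\qquad W_i(\nu)\le W_i(t\nu)+\frac\eta tR_i(t\nu).$$

Combining the four inequalities proves the claim. ∎

**Proof of Theorem 3.** We may take $\varepsilon$ to be the reciprocal of an integer. Put $\eta=\varepsilon/7$, $\gamma=\eta^2$ and $\beta=1-\gamma$. Write $\nu^\beta$ for the supply $\nu$ with all promises multiplied by $\beta$.

*Step 1: a short list of supplies.* Let $G=\{1,\beta,\dots,\beta^H\}$, where $H$ is the least integer with $\beta^H\le\gamma/n$. Let $\mathcal N$ consist of the supplies whose promises lie in $G$ and whose tails $T_\nu(g)$, for $g\in G$, lie in $G\cup\{0\}$. These tails form a monotone sequence, so

$$|\mathcal N|\le4^{H+1}=(n/\gamma)^{O(1/\gamma)}.$$

Given any supply $\mu$, define $\nu\in\mathcal N$ by rounding each $T_\mu(g)$, $g\in G$, down to $G\cup\{0\}$. Then $\nu\preceq\mu$. For $x\in[\beta^{H+1},\beta]$, the least grid point weakly above $x$ is at most $x/\beta$. Hence $T_\nu(x)\ge\beta T_\mu(x/\beta)-\gamma/n$ on this interval. Integration gives $e(\nu)\ge\beta^2e(\mu)-2\gamma/n$, and so

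$$e(\mu)-e(\nu^\beta)\le3\gamma\,e(\mu)+2\gamma/n.$$

For a feasible profile $(\mu_i)$, the right sides sum to at most $5\gamma$. The rounded profile $(\nu_i)$ is feasible, and Lemma 2 gives

$$\sum_iR_i\big((1-\eta)\nu_i^\beta\big)\ge\sum_iR_i(\mu_i)-\eta-\frac{5\gamma}\eta=\sum_iR_i(\mu_i)-6\eta.\tag{8}$$

*Step 2: a short list of budgets.* Let $S=\{0,1,\beta,\dots,\beta^J\}$, where $J$ is the least integer with $\beta^J\le\gamma^2$. We claim that if

$$\sum_i\psi_{\nu_i}(s)\le b(s)+\gamma^3/2\qquad\text{for all }s\in S,\tag{9}$$

then the profile $(\nu_i^\beta)$ is feasible.

Loads are nonincreasing in $s$. They vanish for $s\ge1$, because $A_\nu(Q)\le Q\le-\ln(1-Q)$. Also, $\psi_{\nu^\beta}(s)=\beta\psi_\nu(s/\beta)$. The budget is decreasing and satisfies $b(s)\ge(1-s)^2/2$. We check Proposition 5 in three ranges.

- For $s\ge\beta$, the total load is zero.
- For $\beta^J\le s<\beta$, some point of $S$ lies in $[s,s/\beta]$. So the total load is at most $\beta(b(s)+\gamma^3/2)$. This is at most $b(s)$, because $b(s)\ge\gamma^2/2$.
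- For $s<\beta^J$, the total load is at most $\beta(1+\gamma^3/2)$, by (9) at zero. Meanwhile, $b(s)\ge b(\gamma^2)=1-\gamma^2(1+2\ln(1/\gamma))$. The latter is larger, since $\gamma\le1/49$.

*Step 3: the knapsack.* Let $u=\gamma^3/(8n)$. For $\nu\in\mathcal N$ and $s\in S$, compute a nonnegative multiple $\hat\psi_\nu(s)$ of $u$ in the interval $[\psi_\nu(s)-2u,\ \psi_\nu(s)]$. This takes polynomial time, since $A_\nu$ is piecewise linear and the maximizer on each piece is explicit. Also compute rational numbers $\hat b(s)\in[b(s),\ b(s)+\gamma^3/4]$. Then solve

$$\max_{\nu_1,\dots,\nu_n\in\mathcal N}\ \sum_iR_i\big((1-\eta)\nu_i^\beta\big)\qquad\text{subject to}\qquad\sum_i\hat\psi_{\nu_i}(s)\le\hat b(s)\ \text{ for all }s\in S.$$

Dynamic programming over buyers solves this exactly, with the vector of accumulated loads as the state. There are at most $(2/u)^{J+2}$ states, where $J=O(\gamma^{-1}\log(1/\gamma))$. This gives the stated running time.

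Every feasible profile in $\mathcal N^n$ satisfies the constraints. By (8) and Theorem 2, the optimal value is therefore at least $\mathrm{SIM}-6\eta$. Conversely, every solution satisfies (9), so the supplies $(1-\eta)\nu_i^\beta$ are feasible. Applying Proposition 4 to them with $\delta=\eta$ yields a direct mechanism with revenue at least $\mathrm{SIM}-7\eta=\mathrm{SIM}-\varepsilon$ in every BNE. ∎
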